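\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Obstructions to Morphing and Recognizing Geometric 2-Planar Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A drawing is \emph{2-plane} if no edge is crossed more than twice. We show that equivalent straight-line 2-plane drawings cannot always be morphed into each other. Twelve edges suffice for this. For every fixed $k\ge2$, the largest number of morph classes of a connected $k$-plane drawing on $n$ vertices is $2^{\Theta(n)}$.

We also construct a graph that has a pseudolinear 2-plane drawing but no straight-line 2-plane drawing, in any embedding. Hence the certificate that places \textsc{Geometric 1-Planarity} in NP is unsound for \textsc{Geometric 2-Planarity}. Both constructions rest on one inequality between determinants. Whether \textsc{Geometric 2-Planarity} belongs to NP remains open.

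\keywords{geometric 2-planarity \and morphing \and pseudolinear drawings \and graph drawing}
\end{abstract}

\section{Introduction}

A graph is \emph{geometric $k$-planar} if it can be drawn with straight-line edges and at most $k$ crossings on every edge. For $k=1$, recognition is a combinatorial problem. Thomassen~\cite{Tho88} showed that a 1-plane drawing can be straightened exactly when it avoids two small configurations. This puts \textsc{Geometric 1-Planarity} in NP~\cite{HELP}, and it drives the parameterized algorithms of Firbas~\cite{Fir}. For $k=867$, Schaefer~\cite{Sch} proved that recognition is $\exists\mathbb R$-complete. Firbas~\cite{Fir} asks where the change takes place, and in particular whether the case $k=2$ is in NP.

There is a natural candidate for a certificate. A drawing is \emph{pseudolinear} if its edges extend to an arrangement of pseudolines. Arroyo, Bensmail, and Richter~\cite{ABR} showed that this can be tested in polynomial time, and that a 1-plane drawing can be straightened if and only if it is pseudolinear. They ask whether the same holds for 2-plane drawings. For 3-plane drawings, Nagamochi~\cite{Nag} found that the natural extension of Thomassen's configurations is insufficient.

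A second way to ask whether geometry adds anything to topology is to compare two straight-line drawings of the same topological type. Crossing-free drawings can always be morphed into each other, by theorems of Cairns~\cite{Cai} and Thomassen~\cite{Tho83}. Angelini et al.~\cite{ADDFPR} raised the question for drawings with crossings, and Angelini, Bekos, Montecchiani, and Pfister~\cite{ABMP} gave a positive answer for kite-planar 1-plane drawings. Without a bound on the crossings the answer is negative, since line arrangements can have disconnected realization spaces~\cite{Mne,JMSW}. In those examples, every segment is crossed by all the others.

\subsection{Contributions}

Our main result is that morphs fail to exist as soon as two crossings per edge are allowed. It also determines the order of growth of the number of morph classes.

\begin{theorem}\label{thm:morph}
There are two equivalent straight-line 2-plane drawings with twelve edges between which there is no morph. For every fixed $k\ge2$, the maximum number of morph classes of a connected $k$-plane drawing with $n$ vertices is $2^{\Theta(n)}$.
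\end{theorem}

The drawing is a pinwheel with six blades. Each blade must start closer to the hub than the place where the previous blade passes, and these conditions close up into a cycle. We show that they are contradictory on a hypersurface that has drawings on both of its sides. The obstruction persists if the topology may change during the motion and any fixed number of crossings per edge is tolerated (Corollary~\ref{cor:barrier}).

With five blades instead of six, the same conditions are always contradictory. A single drawing of this kind says nothing about recognition, because the graph might have a better embedding. Our second result excludes all embeddings at once.

\begin{theorem}\label{thm:graph}
There is a graph that has a pseudolinear 2-plane drawing but is not geometric 2-planar.
\end{theorem}

In particular, the question from~\cite{ABR} has a negative answer, even if the graph may be re-embedded. Two is the least number of crossings per edge for which such a graph exists, by the result on 1-plane drawings quoted above.

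We do not settle the complexity of \textsc{Geometric 2-Planarity}. Theorem~\ref{thm:graph} closes the obvious route to membership in NP, but it is not a hardness result.

Two of our tools are classical. Multiplying three-term Grassmann--Pl\"ucker relations to refute realizability is the method of biquadratic final polynomials~\cite{BR}. Bundles of parallel paths are a standard substitute for uncrossable edges; see, e.g.,~\cite{UW}.

\section{Preliminaries}

\paragraph{Drawings and morphs.}
Graphs are finite and simple. In a drawing, two edges have at most one common point, which is a common endpoint or a proper crossing, and no three edges share a crossing. A drawing is \emph{$k$-plane} if every edge has at most $k$ crossings. Its \emph{planarization} is the plane graph whose \emph{nodes} are the vertices and the crossings.

Two drawings of a graph are \emph{equivalent} if an orientation-preserving homeomorphism of the plane maps one to the other and respects the names of the vertices. A \emph{realization} of a drawing is an equivalent straight-line drawing. A \emph{morph} is a continuous one-parameter family of realizations. Two realizations are in the same \emph{morph class} if a morph joins them.

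\paragraph{Pseudolinearity.}
Let $C$ be a cycle of the planarization. A node of $C$ is a \emph{corner} if it is a vertex, or if it is a crossing and exactly one of its four angles lies inside $C$. We use the following theorem, in whose original statement corners are called rainbows.

\begin{lemma}[\textnormal{Arroyo, Bensmail, and Richter~\cite{ABR}}]\label{lem:abr}
A drawing is pseudolinear if and only if every cycle of its planarization has at least three corners.
\end{lemma}

\paragraph{Spirals.}
For $x,y\in\mathbb R^2$, write $[x,y]=\det(x,y)$. A cyclic sequence of vectors $x_1,\dots,x_m$ is a \emph{spiral} if, for every $i$, there is a $\lambda>0$ such that the triangle $0,x_i,\lambda x_{i+2}$ is counterclockwise and contains $x_{i+1}$ in its interior. Put
\[
S_i=[x_i,x_{i+1}],\qquad D_i=[x_i,x_{i+2}],\qquad T_i=[x_i,x_{i+3}].
\]
For $m=6$, the \emph{twist} of the sequence is
\[
\kappa=\frac{S_1S_3S_5}{S_2S_4S_6}.
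\]
Each vector occurs once in the numerator and once in the denominator, so the twist depends only on the directions of the vectors.

\begin{lemma}\label{lem:spiral}
There is no spiral of length five. Every spiral of length six has a positive twist different from $1$.
\end{lemma}
\begin{proof}
In a spiral, $D_i>0$ and $x_{i+1}=\alpha x_i+\beta x_{i+2}$ with $0<\alpha<1$. Hence $S_{i+1}=\alpha D_i$, and so $0<S_{i+1}<D_i$. The positive numbers
\[
\eta_i=\frac{D_iD_{i+1}}{S_iS_{i+2}}
\]
therefore satisfy
\begin{equation}\label{eq:gain}
\prod_i\eta_i=\Bigl(\prod_i\frac{D_i}{S_{i+1}}\Bigr)^2>1.
\end{equation}
The Grassmann--Pl\"ucker relation $D_iD_{i+1}=S_iS_{i+2}+T_iS_{i+1}$ gives
\begin{equation}\label{eq:pluecker}
\eta_i=1+T_i\,\frac{S_{i+1}}{S_iS_{i+2}}.
\end{equation}

If $m=5$, then $T_i=-[x_{i+3},x_{i+5}]=-D_{i+3}<0$. Thus $\eta_i<1$ for all $i$, contradicting~\eqref{eq:gain}.

If $m=6$, then $T_{i+3}=-T_i$. Suppose that $\kappa=1$. This is equivalent to
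\[
\frac{S_{i+1}}{S_iS_{i+2}}=\frac{S_{i+4}}{S_{i+3}S_{i+5}}\qquad\text{for all }i.
\]
By~\eqref{eq:pluecker}, we get $\eta_i+\eta_{i+3}=2$, and hence $\eta_i\eta_{i+3}\le1$. Multiplying over $i=1,2,3$ contradicts~\eqref{eq:gain}.\qed
\end{proof}

\section{Morph Classes via the Twist}

This section proves Theorem~\ref{thm:morph}. In Section~\ref{sec:pinwheel} we separate two realizations of one drawing, and in Section~\ref{sec:count} we count morph classes.

\subsection{The Pinwheel}\label{sec:pinwheel}

Indices are taken modulo six. The \emph{pinwheel} has a hub $v$ and vertices $p_i,q_i$. Its edges are the \emph{spokes} $vp_i$ and the \emph{blades} $q_ip_{i+2}$. The spokes leave $v$ in counterclockwise order.

Blade $i$ starts at $q_i$, crosses spoke $i$ at a point $x_i$, crosses spoke $i+1$ at a point $y_{i+1}$, and ends at $p_{i+2}$. Along spoke $i$, the order is $v,x_i,y_i,p_i$. There are no other crossings, so the drawing is 2-plane. Its bounded faces are the triangles $vx_iy_{i+1}$ and the quadrilaterals $x_iy_ip_{i+1}y_{i+1}$. The end $q_i$ lies in the triangle $vx_{i-1}y_i$.

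\begin{lemma}\label{lem:necessary}
In every realization of the pinwheel with $v$ at the origin, $x_1,\dots,x_6$ is a spiral.
\end{lemma}
\begin{proof}
The triangle $vx_iy_{i+1}$ is counterclockwise, and $y_{i+1}$ is an interior point of the segment $x_ip_{i+2}$. Hence the triangle $vx_ip_{i+2}$ is counterclockwise too. It contains $x_{i+1}$ in its interior, because $x_{i+1}$ lies strictly between $v$ and $y_{i+1}$. Finally, $p_{i+2}$ is a positive multiple of $x_{i+2}$.\qed
\end{proof}

We call the twist of this spiral the twist of the realization.

\begin{lemma}\label{lem:two}
The pinwheel has realizations with twists $1/8$ and $8$. Both lie in the unit disk, with all $p_i$ on its boundary.
\end{lemma}
\begin{proof}
Put $v$ at the origin and $p_1,\dots,p_6$ on the unit circle. Let the angle $\beta_i$ from $p_i$ to $p_{i+1}$ alternate between $30^\circ$ and $90^\circ$. Set $\rho_i=3$ if $\beta_i=30^\circ$, and $\rho_i=2$ otherwise. Since $3/2<\sqrt3$ and $2<3\sqrt3/2$, we have
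\begin{equation}\label{eq:rho}
\rho_{i+1}\sin\beta_{i+1}<\rho_i\sin120^\circ\qquad\text{for all }i.
\end{equation}

For a small $\varepsilon>0$, let $x_i=\varepsilon\rho_ip_i$. The segment $x_ip_{i+2}$ meets the ray from $v$ through $p_{i+1}$ in a point $y_{i+1}=\mu x_i+(1-\mu)p_{i+2}$. Taking the determinant with $p_{i+2}$ yields
\[
|y_{i+1}|\sin\beta_{i+1}=\mu\,\varepsilon\rho_i\sin120^\circ.
\]
As $\varepsilon\to0$, the point $y_{i+1}$ tends to the origin, and so $\mu\to1$. By~\eqref{eq:rho}, we obtain $|x_{i+1}|<|y_{i+1}|<1$ for small $\varepsilon$.

Extend each segment $x_ip_{i+2}$ slightly beyond $x_i$ to obtain $q_i$. Between spokes $i$ and $i+1$, the drawing consists of the segments $x_iy_{i+1}$ and $y_ip_{i+1}$ and the short segment $q_{i+1}x_{i+1}$. The order of their ends on the two spokes shows that they are pairwise disjoint. We have thus realized the pinwheel. Its twist is $1/8$ if $\beta_1=30^\circ$, and $8$ if $\beta_1=90^\circ$.\qed
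\end{proof}

The twist varies continuously during a morph. By Lemmas~\ref{lem:spiral} and~\ref{lem:necessary}, it never equals $1$. Hence there is no morph between the two realizations of Lemma~\ref{lem:two}, which proves the first assertion of Theorem~\ref{thm:morph}.

\begin{corollary}\label{cor:barrier}
For every $K$, there is a graph with two equivalent straight-line 2-plane drawings that has the following property. In every continuous motion of the vertices from one drawing to the other, at some moment an edge meets more than $K$ edges that are not adjacent to it.
\end{corollary}
\begin{proof}
Attach $K+1$ short pendant edges to every vertex of the pinwheel, in the same way in both realizations of Lemma~\ref{lem:two}. Suppose that some motion avoids such a moment. Then no vertex of the pinwheel ever lies on an edge that is not incident with it, since its pendant edges would all meet that edge. So the same pairs of pinwheel edges cross throughout the motion.

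Two crossings on an edge cannot exchange places either. Indeed, the two blades crossing a spoke are disjoint, and the two spokes crossing a blade meet only at $v$. The motion therefore restricts to a morph of the pinwheel, a contradiction.\qed
\end{proof}

\subsection{Counting the Classes}\label{sec:count}

\begin{lemma}\label{lem:lower}
For every $r\ge1$, there is a connected 2-plane drawing with $13r+1$ vertices and at least $2^r$ morph classes.
\end{lemma}
\begin{proof}
Place $r$ pinwheels in disjoint unit disks whose centers lie on a horizontal line. In each disk, use either realization from Lemma~\ref{lem:two}, rotated so that $p_1$ is the lowest point. Join all copies of $p_1$ to one new vertex below the disks. The $2^r$ resulting drawings are equivalent. Any two of them differ in some pinwheel, and a morph between them would restrict to a morph of that pinwheel.\qed
\end{proof}

For the upper bound we use two counting results. There are $2^{\mathcal O(N)}$ rooted plane triangulations with $N$ nodes~\cite{Tut}. Moreover, if $m\ge d$, then the complement of the zero sets of $m$ polynomials of degree at most $\delta$ in $\mathbb R^d$ has at most $(4e\delta m/d)^d$ connected components~\cite{War}.

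\begin{lemma}\label{lem:upper}
For fixed $k$, every connected $k$-plane drawing with $n$ vertices has $2^{\mathcal O(n)}$ morph classes.
\end{lemma}
\begin{proof}
The drawing has $\mathcal O(n)$ edges~\cite{PT}, so its planarization $P$ has $\mathcal O(n)$ nodes. Given a realization, enclose it in a triangle and extend $P$ to a straight-line triangulation $\mathcal T$ of that triangle, with no further nodes.

There are $2^{\mathcal O(n)}$ possibilities for $\mathcal T$ together with the copy of $P$ in it. To specify one, choose the triangulation, the set of its edges that belong to $P$, and the image of one directed edge of $P$. This determines the copy, because $P$ is connected and its rotation system is fixed.

Fix one such choice. Let $U\subseteq\mathbb R^{2n+6}$ consist of those placements of the vertices and of the three outer nodes in which
\begin{itemize}
\item any two edges that cross in the given drawing cross as segments, and
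\item with the crossing nodes placed at these intersection points, every bounded face of $\mathcal T$ is a counterclockwise triangle.
\end{itemize}
A piecewise affine map of a triangulated disk is injective if it preserves the orientation of every triangle and is injective on the boundary. Hence each point of $U$ embeds $\mathcal T$ and yields a realization.

After clearing denominators, $U$ is defined by $\mathcal O(n)$ strict inequalities between polynomials of bounded degree. It therefore has $2^{\mathcal O(n)}$ components, each of which yields realizations in a single morph class. Every realization arises from one of the sets $U$.\qed
\end{proof}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} complete the proof of Theorem~\ref{thm:morph}. Intermediate values of $n$ are reached by adding pendant edges.

\section{Separating Pseudolinear from Geometric 2-Planarity}

We now prove Theorem~\ref{thm:graph}. The graph underlying a pinwheel is planar, so it cannot force any crossing. In Section~\ref{sec:ring} we define a five-fold variant in which each spoke and each blade is broken into two edges. In Section~\ref{sec:force} we force this drawing by an uncrossable frame. Indices are now taken modulo five.

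\subsection{The Ring}\label{sec:ring}

The \emph{ring} $\Lambda$ has vertices $v$ and $p_i,a_i,b_i,c_i,d_i,e_i$. It has the following twenty edges, which we direct for ease of reference. Each line lists the nodes of an edge in order, and capital letters denote crossings.
\[
\begin{array}{ll}
s_i:&p_i,\ Z_{i-1},\ W_i,\ d_i,\\
t_i:&c_i,\ W_i,\ X_i,\ v,\\
g_i:&e_i,\ X_i,\ Y_i,\ b_{i+1},\\
r_i:&a_{i+1},\ Y_i,\ Z_i,\ p_{i+2}.
\end{array}
\]
The middle pieces of these edges form a counterclockwise cycle
\[
Q=\cdots Z_{i-1}W_iX_iY_iZ_i\cdots.
\]
At $W_i$, $X_i$, and $Y_i$, the two end pieces go into the interior of $Q$. At $Z_i$, they go into the exterior. The bounded faces are
\[
I_i=v\,X_iY_iZ_iW_{i+1}X_{i+1}
\qquad\text{and}\qquad
O_i=p_{i+1}Z_iY_iX_iW_iZ_{i-1}.
\]
The degree-one vertices $a_{i+1},b_{i+1},c_{i+1},d_{i+1},e_{i+1}$ lie in $I_i$, in this order along its boundary. Every edge is crossed twice.

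\begin{lemma}\label{lem:corners}
Every cycle of the planarization of $\Lambda$ has at least three corners.
\end{lemma}
\begin{proof}
We assign formal angles. The five angles at $v$ are $72^\circ$. At $W_i$, $X_i$, and $Y_i$, the four angles alternate between $175^\circ$ and $5^\circ$, with $175^\circ$ in $O_i$. At $Z_i$, they alternate between $87^\circ$ and $93^\circ$, with $93^\circ$ in $I_i$. The angle of $O_i$ at $p_{i+1}$ is $21^\circ$.

Ignoring the degree-one vertices, the faces $I_i$ and $O_i$ are hexagons, with angle sums
\[
72+5+185+93+185+180=720
\quad\text{and}\quad
21+87+3\cdot175+87=720.
\]
The angles around $v$ and around each crossing add up to $360^\circ$. By Euler's formula, every cycle $C$ therefore satisfies
\[
\sum_{u\in C}(180^\circ-\varphi_u)=360^\circ,
\]
where $\varphi_u$ is the total angle at $u$ inside $C$. Each term is less than $180^\circ$. If $u$ is not a corner, then $\varphi_u$ includes two consecutive angles of a crossing, so its term is not positive. Hence $C$ has at least three corners.\qed
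\end{proof}

\begin{lemma}\label{lem:ring}
The ring has no realization.
\end{lemma}
\begin{proof}
Suppose that it has one, with $v$ at the origin. We show that $X_1,\dots,X_5$ is a spiral, contrary to Lemma~\ref{lem:spiral}.

The interior of $Q$ lies to its left. The directions of the end pieces at $W_i$, $X_i$, and $Y_i$ therefore show that
\begin{equation}\label{eq:sides}
v\text{ is right of }s_i,\qquad v\text{ is left of }g_i,\qquad p_{i+2}\text{ is right of }g_i,
\end{equation}
where sides refer to the directed lines through the edges.

Fix $i$, and follow the polar angle $\theta$ continuously along $Q$, starting at $X_i$. Write $\theta_j=\theta(X_j)=\theta(W_j)$ for $j=i,i+1,i+2$. The difference $\theta_{j+1}-\theta_j$ is the angle of the polygon $I_j$ at $v$, so $\theta_i<\theta_{i+1}<\theta_{i+2}$.

The face $O_{i+1}$ does not contain $v$. Hence we obtain the same value $\theta(p_{i+2})$ whether we reach $p_{i+2}$ along $r_i$ or along $s_{i+2}$. By~\eqref{eq:sides}, $\theta$ decreases along $s_{i+2}$. Consequently $\theta(p_{i+2})>\theta_{i+2}$.

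Consider the path $X_iY_ip_{i+2}$, which consists of two segments. Let $H'$ and $H''$ be its first points with polar angles $\theta_{i+1}$ and $\theta_{i+2}$. By~\eqref{eq:sides}, the path lies in a closed half-plane that does not contain $v$. Thus $\theta_{i+2}-\theta_i<180^\circ$, and the triangle $vX_iH''$ is counterclockwise.

The angle $\theta$ increases on the first segment and is monotone on the second, so it increases all the way from $X_i$ to $H''$. The only bend of the path is a right turn. It follows that the part from $X_i$ to $H''$, and in particular $H'$, lies in the triangle $vX_iH''$.

Neither $g_i$ nor $r_i$ meets $t_{i+1}$. Hence $X_{i+1}$ lies strictly between $v$ and $H'$, and so in the interior of that triangle. Since $H''$ is a positive multiple of $X_{i+2}$, this is the spiral condition at $i$.\qed
\end{proof}

\subsection{Forcing the Ring}\label{sec:force}

\paragraph{Construction.}
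We call the edges of $\Lambda$ \emph{light} and add a \emph{frame} of six wheels. For $i=1,\dots,5$, the wheel $R_i$ has the rim $v\,a_ib_ic_id_ie_i$ and a new center $z_i$. The wheel $R_0$ has the rim $p_1\cdots p_5$ and a new center $o$. The frame has $70$ edges. Let $H$ consist of the frame and the light edges.

We can draw $H$ by adding $R_i$ to $\Lambda$ inside $I_{i-1}$, and $R_0$ in the unbounded face. No frame edge is crossed in this drawing, and we may assume that $o$ is on its outer face.

To obtain the graph $G$, take two copies of $H$ and identify their vertices $o$. Then replace each frame edge by $1200$ internally disjoint paths with four edges each.

\begin{lemma}\label{lem:pseudo}
The graph $G$ has a pseudolinear 2-plane drawing.
\end{lemma}
\begin{proof}
Draw the two copies of $H$ side by side, and draw the paths along the frame edges they replace. A cycle of the planarization that uses one of these paths contains its three inner vertices, which are corners. Every other cycle lies in a copy of $\Lambda$ and has three corners by Lemma~\ref{lem:corners}. Now apply Lemma~\ref{lem:abr}.\qed
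\end{proof}

The next lemma shows that $H$ leaves no freedom to its light edges.

\begin{lemma}\label{lem:force}
Consider a drawing of $H$ on the sphere in which no frame edge is crossed and each light edge is crossed at most twice. Then a homeomorphism of the sphere maps the light edges to $\Lambda$, and maps $o$ into the unbounded face of $\Lambda$.
\end{lemma}
\begin{proof}
\emph{The wheels are empty.}
A wheel is triconnected, so its faces are its triangles and one face bounded by its rim. Deleting the vertices of $R_i$ from $H$ leaves a connected graph. It has neighbors $a_i,b_i,d_i,e_i$ if $i\ge1$, and $p_1,\dots,p_5$ if $i=0$. It must therefore lie in the rim face of $R_i$. For $i\ge1$, so does $t_i$, whose ends are on no common triangle. Thus the triangles of each wheel form a disk that nothing else enters.

\smallskip
\emph{A parity argument.}
Let $\gamma$ be the closed curve formed by the edges $g_i$ and the paths $b_iz_ie_i$. Color the regions of its complement with two colors, so that the color changes whenever $\gamma$ is crossed. The path $b_iz_ie_i$ splits the disk of $R_i$ into two halves. One contains $v$ and $a_i$, and the other contains $c_i$ and $d_i$. So all $a_i$ have the color of $v$, while all $c_i$ and $d_i$ have the other color. All $p_i$ have the same color, since they lie on $R_0$.

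Consequently, every $t_i$ crosses $\gamma$. In addition, either every $s_i$ or every $r_i$ crosses $\gamma$. This gives ten crossings on the five edges $g_i$, which is all they can have. We conclude that $\gamma$ is simple, that each of these ten edges crosses it exactly once, and that no other edge crosses it.

Call the side of $\gamma$ containing $v$ the inner side. The inner halves of the five disks cut it into five \emph{sectors}. Sector $i$ is bounded by $ve_i$, $g_i$, and $b_{i+1}a_{i+1}v$, and it is the only sector incident with $a_{i+1}$.

Suppose that $R_0$ lies on the inner side. Then it lies in one sector, and no $r_i$ crosses $\gamma$. But $r_i$ would then stay in sector $i$ and end on $R_0$ for every $i$, which is impossible. Hence $R_0$ lies on the outer side. It follows that no $s_i$ crosses $\gamma$, and that $r_i$ leaves sector $i$ through a point $Y_i$ of $g_i$.

\smallskip
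\emph{The edges $r_i$ and $s_i$.}
Removing the disks of the wheels from the outer side leaves an annulus $A$. Its inner boundary visits
\[
\dots,\ Y_{i-1},\ b_i,\ c_i,\ d_i,\ e_i,\ Y_i,\ \dots
\]
in this order, which we call forward. Its outer boundary is the rim of $R_0$.

Each $r_i$ has at most one crossing inside $A$. Hence some three of these five edges are pairwise disjoint. Disjoint arcs across an annulus meet its two boundaries in the same cyclic order. So the forward order on the outer boundary is $p_1,\dots,p_5$, and not its reverse.

We claim that $r_{i-1}$ crosses $s_i$. Otherwise these edges cut $A$ into two disks. One of them is bounded by the inner boundary from $Y_{i-1}$ forward to $d_i$, and by the outer boundary from $p_{i+1}$ forward to $p_i$. Six light edges end at the vertices $p_{i+2},p_{i+3},p_{i+4}$ of this outer part. None of them enters $A$ through the inner part, so each crosses $r_{i-1}$ or $s_i$. These two edges have room for only three further crossings. The claim follows, and we call the crossing $Z_{i-1}$.

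\smallskip
\emph{The edges $t_i$.}
Every $r_i$ now has two crossings. The edges $r_i$ are therefore pairwise disjoint and cut $A$ into five disks. Let $\Delta_i$ be the disk between $r_{i-1}$ and $r_i$. The edge $t_i$ starts in $\Delta_i$ and crosses no $r_j$. So it crosses $\gamma$ at a point $X_i$ that lies either between $Y_{i-1}$ and $b_i$, or between $e_i$ and $Y_i$.

In the first case, $t_i$ enters sector $i-1$. There, the part of $r_{i-1}$ from $a_i$ to $Y_{i-1}$ separates $X_i$ from $v$, a contradiction. So $X_i$ lies between $e_i$ and $Y_i$.

In $\Delta_i$, the edge $s_i$ joins $d_i$ to $Z_{i-1}$, and the edge $t_i$ joins $c_i$ to $X_i$. These ends alternate on the boundary, so the two edges cross at a point $W_i$. This accounts for both crossings of every light edge. The rest of $s_i$ runs through $\Delta_{i-1}$ to $p_i$, and the rest of $t_i$ runs through sector $i$ to $v$.

In each sector and each disk $\Delta_i$, we have determined the arcs, the order of their ends, and their crossings. The drawing is thus unique up to a homeomorphism of the sphere. In particular, it agrees with the drawing of $H$ built from $\Lambda$.\qed
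\end{proof}

\begin{proof}[of Theorem~\ref{thm:graph}]
By Lemma~\ref{lem:pseudo}, it remains to show that $G$ has no straight-line 2-plane drawing. Suppose that it has one.

For each of the $140$ frame edges in turn, select one of its paths that crosses neither a light edge nor a path selected earlier. The $40$ light edges rule out at most $80$ paths, and each earlier selection rules out at most $8$. Since $80+8\cdot139<1200$, a choice is always available. If a selected path crosses itself, replace it by a simple arc contained in it. We obtain drawings of both copies of $H$ in which no frame edge is crossed.

The rim of either copy of $R_0$ is joined to $o$ by uncrossed arcs. It therefore lies on the same side of the other rim as $o$. Hence the two sides that do not contain $o$ are disjoint, and at least one of them is bounded.

Consider the copy of $H$ for which this side is bounded. All its light edges lie on that side, so $o$ is in the unbounded face of the drawing they form. By Lemma~\ref{lem:force}, they form a realization of $\Lambda$, possibly after a reflection. This contradicts Lemma~\ref{lem:ring}.\qed
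\end{proof}

\section{Conclusion}

With two crossings per edge, the topological type of a straight-line drawing no longer determines its morph class, and there can be exponentially many classes. Pseudolinearity also ceases to characterize the graphs that can be drawn straight. Both effects come from a cycle of inequalities between distances from one vertex.

The question of Firbas~\cite{Fir} is still open: is \textsc{Geometric 2-Planarity} in NP? By Theorem~\ref{thm:graph}, a certificate must detect more than pseudolinearity. In both of our drawings, the crossed edges form a closed chain in which each edge crosses the next. Can every pseudolinear 2-plane drawing without such a chain be straightened? Finally, can one decide in polynomial time whether two equivalent straight-line 2-plane drawings admit a morph?

\end{document}
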